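\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mP}{\mathrm{P}}
\newcommand{\uC}{\mathsf{C}}
\newcommand{\uE}{\mathsf{E}}
\newcommand{\uF}{\mathsf{F}}
\newcommand{\uR}{\mathsf{R}}

\begin{document}

\title{Designing Stable HP Proteins for Arbitrary Scaled Shapes\\ Through Boundary Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inverse protein folding in Dill's hydrophobic-polar (HP) model on the square lattice. The problem is to design, for a given shape, a protein whose optimal fold is unique and approximates that shape. Gupta, Ma\v{n}uch and Stacho (\emph{Structure-Approximating Inverse Protein Folding Problem in the 2D HP Model}, 2005) proposed a design and conjectured that its folds are unique. To our knowledge, uniqueness for arbitrary shapes has so far been proved only after adding a third monomer type, and with a computer-assisted case analysis. We solve the design problem in the HP model itself. For every finite connected shape $X$ we construct a protein of length $O(|X|)$ that has exactly one optimal fold. This fold lies inside the $28$-scaling of $X$ and visits every block of it. The construction adapts an idea of Summers (\emph{Reducing Tile Complexity for the Self-Assembly of Scaled Shapes Through Temperature Programming}, 2009), in which a sequence of turn instructions steers a fixed set of parts around a Hamiltonian cycle of a thickened shape. We also show that, for every sufficiently large $N$, at least $2^{N/100}$ proteins of length $N$ have a unique optimal fold. No proof relies on a computer.
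\end{abstract}

\section{Introduction}

A protein is a chain of amino acids that folds into a structure determined by its sequence. The hydrophobic-polar (HP) model of Dill \cite{Dill85,LauDill89} keeps only one of the forces that drive this process. A protein is a word over the two letters $\mH$ and $\mP$, a fold is a self-avoiding walk on a lattice, and a fold is \emph{optimal} if it makes as many pairs of $\mH$'s adjacent as possible. Finding an optimal fold is NP-hard on both the square and the cubic lattice \cite{CGPPY98,BerLei98}. Istrail and Lam \cite{IstLam09} survey the mathematical results on the model.

Most HP proteins that have been examined have several optimal folds, and so do not specify a structure. A protein with only one is called \emph{stable}. Enumeration shows that roughly $2\%$ of short proteins are stable on the square lattice, and Hayes \cite{Hayes98} raised the question of whether stable proteins exist at all lengths. Aichholzer, Bremner, Demaine, Meijer, Sacrist\'an and Soss \cite{ABDMSS03} constructed a stable closed chain of each even length and a stable open chain of each length divisible by four. Their folds are thin staircases. They also showed how badly stability can fail: the protein $(\mP\mH\mP)^{4k}$ folds optimally around exponentially many different lattice trees.

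The central problem of protein design runs in the opposite direction to folding. One is given a shape and must find a stable protein that adopts it \cite{YueDill92}. Gupta, Ma\v{n}uch and Stacho \cite{GMS05} studied the version in which the fold need only approximate the shape. They gave HP proteins with an optimal fold that runs around a tree of $2\times2$ hydrophobic cores, and such trees approximate any shape. They conjectured that these proteins are stable, and proved it for trees that are straight paths or have a single bend.

Later progress required a change of model. Khodabakhshi, Ma\v{n}uch, Rafiey and Gupta \cite{KMRG08,KMRG09} added a third monomer, cysteine, whose contacts earn additional energy. In this HPC model they proved stability for a class of structures rich enough to approximate any shape, using a program to carry out the case analysis. We know of no such result for two monomer types. In the notation of Section~2, the problem that remains is the following.

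\begin{question}[after Gupta, Ma\v{n}uch and Stacho \cite{GMS05}]\label{q:main}
Is there a constant $c$ such that, for every shape $X$, some stable HP protein has an optimal fold that traces $X$ at scale $c$?
\end{question}

In this paper we answer Question~\ref{q:main} affirmatively, with $c=28$. We use new proteins to do so, and we do not decide whether the particular proteins of \cite{GMS05} are stable. The same construction gives exponentially many stable proteins of every large length. We are not aware of an earlier superpolynomial lower bound on their number.

Our starting point comes from tile self-assembly. Summers \cite[Section 3.2]{Summers12} observed that a shape scaled by two always has a Hamiltonian cycle, and he assembled arbitrary scaled shapes from one tile set by supplying such a cycle as a sequence of instructions: straight, left or right. We use both ingredients. The first part of our protein lists the turns of a tour around a thick spanning tree of the shape, with one short word for each instruction. The second part is a single long run of $\mH$'s, which fills the inside of the tree along a Hamiltonian cycle. Tours around trees also occur in \cite{ABDMSS03,GMS05}. From these two papers we take the method of certifying optimality by giving every $\mH$ all the contacts it can have, and the use of forbidden factors to exclude local patterns.

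Tiles execute their instructions one at a time, starting from a seed. A protein has no such order, and distant parts of it may pair up in unintended ways. The long run is what prevents this. In any optimal fold, every right turn must rest on the long run, and a right turn can be misfolded only at one of the two ends of the run. This leaves at most two defects, which we then rule out.

Section 2 fixes notation. Section 3 describes the proteins and derives our results on shapes and on counting from a uniqueness theorem, which is proved in Section 4. Section 5 closes with open questions.

\section{Preliminaries}

We call the points of $\Z^2$ \emph{cells} and picture them as unit squares. Two cells are \emph{adjacent}, or \emph{neighbors}, if they are at distance one. A \emph{shape} is a finite, nonempty, connected set of cells. For a positive integer $c$, let $\pi_c(x,y)=(\lfloor x/c\rfloor,\lfloor y/c\rfloor)$. The \emph{$c$-scaling} of a shape $X$ is $X^c=\pi_c^{-1}(X)$, and the preimage of a single cell is a \emph{block}.

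\subsection{The HP Model}

A \emph{protein} is a word $w\in\{\mH,\mP\}^N$, whose letters are called \emph{monomers}. A \emph{fold} of $w$ is an injective map $\varphi:\{1,\dots,N\}\to\Z^2$ that sends consecutive monomers to adjacent cells. The segment joining two consecutive monomers is a \emph{chain edge}. A \emph{contact} is a pair of non-consecutive $\mH$'s on adjacent cells. A fold is \emph{optimal} if it has the maximum number of contacts, and $w$ is \emph{stable} if any two of its optimal folds differ by an isometry of $\Z^2$.

A fold \emph{traces $X$ at scale $c$} if $\pi_c$ maps its set of occupied cells onto $X$. In other words, the fold stays inside $X^c$ and visits every block of $X^c$.

A fold is \emph{saturated} if every neighbor of every $\mH$ holds either an $\mH$ or a monomer consecutive to that $\mH$. The following observation is used in \cite{ABDMSS03,GMS05}.

\begin{lemma}\label{lem:sat}
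If $w$ begins and ends with $\mP$ and has a saturated fold, then its optimal folds are exactly its saturated folds.
\end{lemma}

\begin{proof}
Each $\mH$ has two chain edges, so it takes part in at most two contacts. The number of contacts is therefore at most the number of $\mH$'s, with equality exactly when the fold is saturated.
\end{proof}

\subsection{Boundaries of Sets of Cells}

Let $K\subseteq\Z^2$ be finite. A cell of $K$ is \emph{interior} if all four of its neighbors are in $K$. A \emph{boundary edge} is the common side of a cell in $K$ and a cell not in $K$. A \emph{hole} is a finite component of $\Z^2\setminus K$.

The center of a $2\times2$ square of cells is a \emph{convex vertex} if exactly one of the four cells is in $K$, and a \emph{concave vertex} if exactly three are. It is a \emph{pinch} if exactly two are in $K$ and they lie on a diagonal. If $K$ has no pinch, then its boundary edges form disjoint simple polygons, one for each component and one for each hole. Summing the turns of these polygons gives
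\begin{equation}\label{eq:euler}
\#\text{convex vertices}-\#\text{concave vertices}=4\,(\#\text{components}-\#\text{holes}).
\end{equation}

\section{Stable Folding of Arbitrary Scaled Shapes with Two Monomer Types}

We first describe the sets of cells that the $\mH$'s will occupy, which we call trellises, and the protein that belongs to each. We then choose a trellis for each shape.

\subsection{Trellises and Their Proteins}

A \emph{beam} is a rectangle of cells $[l,l+\ell)\times[b,b+4)$ with $l$ odd and $\ell$ even. A \emph{tooth} is a rectangle, two cells wide and three high, that abuts the top or the bottom side of a beam. A \emph{post} is a rectangle, four cells wide and of even height, that abuts the top side of one beam and the bottom side of another. Teeth and posts are the \emph{attachments} of the beams that they abut. The leftmost column of an attachment is required to be even.

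A \emph{trellis} is a finite union $K$ of beams and attachments with the following properties.
\begin{itemize}
\item[(T1)] On both its top and its bottom side, each beam has two distinct teeth with leftmost columns $l+3$ and $l+\ell-5$. Its other attachments lie between these teeth.
\item[(T2)] Any two of the rectangles are separated by at least four rows or at least four columns, unless one is a beam and the other is attached to it.
\item[(T3)] The graph whose vertices are the beams and whose edges are the posts is a tree. A post shares no column with an attachment on the opposite side of the same beam.
\item[(T4)] On the bottom side of some beam, ten consecutive columns without attachments are marked, the first of which is even. The two cells of the bottom row of this beam in the fifth and sixth marked columns are called the \emph{seam}.
\end{itemize}
A trellis is connected and has no holes and no pinches, so its boundary is one simple polygon. Figure~\ref{fig:trellis} in the technical appendix shows part of a trellis.

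\begin{lemma}\label{lem:ham}
The grid graph on the interior cells of a trellis has exactly one Hamiltonian cycle. This cycle uses the edge between the two cells directly above the seam.
\end{lemma}

\begin{proof}
Number the rows of a beam $0,1,2,3$. The interior cells are of three kinds: the \emph{ladder} of each beam, which consists of rows $1$ and $2$ without the first and last columns; the cells of rows $0$ and $3$ that abut an attachment; and the two middle columns of each post.

Consider two consecutive columns of a ladder that do not both belong to one attachment. By (T3), the two edges between them form a cut of the graph, so a Hamiltonian cycle uses both. The same holds for the two edges between consecutive rows of a post, and for the two edges that join a post to a beam. A Hamiltonian cycle also uses both edges at any cell of degree two. This determines the cycle everywhere except in the columns of attachments. There we may assume by symmetry that the attachment is on top and that its leftmost column is $0$.

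At a tooth, the cells $(0,3)$ and $(1,3)$ have degree two, so the cycle contains the path
\[(-1,2),(0,2),(0,3),(1,3),(1,2),(2,2).\]
If there is also a tooth below, the cycle contains the mirror image of this path. If not, the cell $(0,1)$ must be joined to $(1,1)$.

At a post, the cells $(0,3)$ and $(3,3)$ have degree two, so the cycle contains the paths
\[(-1,2),(0,2),(0,3),(1,3),(1,4)\qquad\text{and}\qquad(4,2),(3,2),(3,3),(2,3),(2,4).\]
Each of $(0,1)$, $(1,2)$, $(2,2)$ and $(3,1)$ now has only two available edges. This forces the path
\[(-1,1),(0,1),(1,1),(1,2),(2,2),(2,1),(3,1),(4,1).\]
Thus there is at most one Hamiltonian cycle. In each case, the edge of row $1$ from an even column to the next column is used whenever no attachment lies below it. This applies to the edge above the seam.

It remains to see that the forced edges form one cycle. Delete the posts, and close each gap with the edge that we called $(1,3),(2,3)$ above. Each beam then carries one cycle, which is the perimeter of its ladder with some detours. Restoring a post splices two of these cycles together, as in the Hamiltonian cycle lemma of \cite{Summers12}. Since the posts form a tree, a single cycle results.
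\end{proof}

The three instructions are encoded by the following words, which we call \emph{units}:
\[
\uF=\mP\mH\mH\mP\ \ (\text{straight}),\qquad
\uC=\mP\mH\mP\ \ (\text{left}),\qquad
\uE=\mP\mH\mH\mP\mH\mH\mP\ \ (\text{right}).
\]
There is one more unit, $\uR=\mP\mH^L\mP$, where $L-2$ is the number of interior cells of $K$. The middle $\mP$ of an $\uE$ is its \emph{pivot}. The first and last $\mP$ of any unit are its \emph{ports}. A chain edge between ports of consecutive units is a \emph{link}.

We lay units along the boundary of $K$ counterclockwise, with the $\mH$'s on cells of $K$ and each $\mP$ on the cell just across a boundary edge. At each convex vertex we place a $\uC$, which covers the two boundary edges at that vertex. At each concave vertex we place an $\uE$, which has its pivot on the missing cell and covers two boundary edges on either side of the vertex. The remaining edges are covered two at a time by $\uF$'s. This is possible because every side of the polygon is of one of the following types.

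\begin{center}
\begin{tabular}{lll}
side & length & units along it\\ \hline
end of a beam & $4$ & $\uC\uF\uC$\\
tip of a tooth & $2$ & $\uC\uC$\\
flank of a tooth; from the end of a beam to a tooth & $3$ & $\uC\uE$ or $\uE\uC$\\
flank of a post; between two attachments & $4+2j$, $j\ge0$ & $\uE\uF^j\uE$
\end{tabular}
\end{center}

By (T4), the seam is covered by an $\uF$ that has an $\uF$ on each side. Remove the $\uF$ at the seam, and let $U_1,\dots,U_m$ be the other units in counterclockwise order, starting just after the seam. The \emph{protein of $K$} is
\[w_K=U_1U_2\cdots U_m\,\uR .\]
Its \emph{intended fold} $\varphi_K$ places $U_1,\dots,U_m$ as above. The ports and the first and last $\mH$ of $\uR$ take the places of the removed $\uF$. The other $\mH$'s of $\uR$ follow the cycle of Lemma~\ref{lem:ham}, omitting the edge above the seam.

\begin{lemma}\label{lem:word}
The map $\varphi_K$ is a saturated fold of $w_K$. Moreover, $U_1=U_m=\uF$, and the sequence of units has the following properties.
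\begin{itemize}
\item[(W1)] The number of $\uC$'s exceeds the number of $\uE$'s by four.
\item[(W2)] Every $\uC$ is next to an $\uE$.
\item[(W3)] No six consecutive units spell $\uC\uE\uC\uC\uE\uC$.
\end{itemize}
\end{lemma}

\begin{proof}
By (T2), a cell outside $K$ has at most one neighbor in $K$, unless it is the missing cell of a concave vertex. Hence the $\mP$'s occupy distinct cells. The $\mH$'s occupy each cell of $K$ once. Consecutive units meet along a straight side, so their ports are adjacent. Every boundary edge is crossed by a chain edge, so the fold is saturated.

Property (W1) follows from \eqref{eq:euler}. Every convex vertex is an end of a side of length $3$, which gives (W2). Finally, $\uC\uC$ occurs only at a tooth. By (T1), at least one of the two sides of the polygon next to the flanks of that tooth runs to another attachment. So $\uE\uC\uC\uE$ is preceded or followed by $\uE$ or $\uF$, which gives (W3).
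\end{proof}

In Section 4 we prove that $\varphi_K$ is the only optimal fold of $w_K$, up to isometry (Theorem~\ref{thm:unique}). The rest of this section draws the consequences.

\subsection{Arbitrary Shapes at a Constant Scaling Factor}

\begin{theorem}\label{thm:shapes}
For every shape $X$ there is a stable protein of length $O(|X|)$ that has an optimal fold tracing $X$ at scale $28$. The protein can be computed from $X$ in polynomial time.
\end{theorem}

\begin{proof}
Partition $X$ into maximal horizontal segments. For the segment $\{x_1,\dots,x_2\}\times\{y\}$, take the beam with columns $28x_1+1,\dots,28x_2+26$ and rows $28y+12,\dots,28y+15$. Give it the four teeth of (T1), whose leftmost columns are $28x_1+4$ and $28x_2+22$.

Since $X$ is connected, we can choose pairs of cells $(x,y),(x,y+1)\in X$ that join the segments into a tree. For each chosen pair, add a post in rows $28y+16,\dots,28y+39$. It occupies columns $28x+10,\dots,28x+13$ if $y$ is even, and columns $28x+14,\dots,28x+17$ if $y$ is odd.

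Properties (T1) and (T2) can be read off the coordinates. The dependence on the parity of $y$ keeps posts on opposite sides of a beam in different columns, so (T3) holds. A lowest beam has no post below it, and there we mark columns $28x_1+6,\dots,28x_1+15$ for (T4). We have thus built a trellis $K$.

Every cell of $K$, and every neighbor of such a cell, lies in $X^{28}$. Every block of $X^{28}$ meets a beam. Hence $\varphi_K$ traces $X$ at scale $28$, and $w_K$ has length at most $28^2|X|$. The protein is stable by Theorem~\ref{thm:unique}. To compute it, we walk around the boundary of $K$ and count the interior cells.
\end{proof}

\begin{remark}
The length is optimal up to a constant factor, since the fold must visit $|X|$ blocks. Some scaling is also necessary. A fold that traces a straight line of three or more cells at scale $1$ has no contacts. If it is optimal, then so is every other fold of the same protein.
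\end{remark}

\begin{remark}
Let $S$ be a nonempty compact connected subset of the plane. Take $X$ to be the set of closed squares of a grid of mesh $\varepsilon$ that meet $S$. Theorem~\ref{thm:shapes} gives a stable protein whose fold, drawn with lattice spacing $\varepsilon/28$, is within Hausdorff distance $\sqrt2\,\varepsilon$ of $S$.
\end{remark}

\subsection{Exponentially Many Stable Proteins of Each Length}

\begin{theorem}\label{thm:count}
For every sufficiently large $N$, there are at least $2^{N/100}$ stable proteins of length $N$.
\end{theorem}

\begin{proof}
The length of $w_K$ is the area of $K$, plus its perimeter, minus its number of concave vertices. A beam of length $\ell$ contributes $6\ell+8$ to this sum, and each tooth adds $10$. So a single beam with $t$ teeth in addition to those of (T1) gives a protein of length $6\ell+48+10t$.

Let $N'$ be the even member of $\{N-1,N\}$. Choose an integer $t$ with $N/100\le t<N/100+6$ and $10t\equiv N'\pmod{12}$. Then $\ell=(N'-48-10t)/6$ is an even integer, and $\ell=0.15N-O(1)$. Take a beam with columns $1,\dots,\ell$, and mark columns $6,\dots,15$ of its bottom side. Additional teeth may be placed on top with leftmost column $4+6j$, for any $1\le j\le(\ell-14)/6$. For large $N$ there are at least $2t$ such positions, and hence at least $\binom{2t}{t}\ge2^t$ ways to choose $t$ of them. Different choices give different proteins of length $N'$, and all are stable by Theorem~\ref{thm:unique}.

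If $N$ is odd, we put one more $\mP$ in front of each protein. In $\varphi_K$, the first monomer has exactly one unoccupied neighbor, namely the cell below it. So the longer protein has the same optimal number of contacts. Each of its optimal folds restricts to an optimal fold of $w_K$, and the position of the new monomer is then forced.
\end{proof}

\section{Impossibility of a Second Optimal Fold}

We now show that the instructions in $w_K$ can be carried out in only one way. Nothing is assumed about a competing fold except that it is optimal. In particular, its $\mH$'s might form several components, and its links might join distant parts of their boundary.

\begin{theorem}\label{thm:unique}
For every trellis $K$, each optimal fold of $w_K$ is the image of $\varphi_K$ under an isometry.
\end{theorem}

\begin{proof}
Fix an optimal fold $\psi$ of $w_K$, and identify each monomer with its cell. Let $Q$ be the set of cells that hold an $\mH$, and call all other cells \emph{outside} cells. By Lemmas~\ref{lem:sat} and~\ref{lem:word}, $\psi$ is saturated, so every boundary edge of $Q$ is crossed by a chain edge. An outside cell therefore has two neighbors in $Q$ if it is a pivot, one if it is a port, and none otherwise. The cells of $Q$ are of three kinds.
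\begin{itemize}
\item A \emph{corner} is the $\mH$ of a $\uC$. It has exactly two outside neighbors, and both are ports.
\item A \emph{side cell} is the first or last $\mH$ of a maximal run of two or more $\mH$'s. It has exactly one outside neighbor, and the direction of this neighbor is its \emph{normal}. It is a \emph{port cell} or a \emph{pivot cell} according to the kind of that neighbor. Its two neighbors in the directions perpendicular to the normal are its \emph{lateral} neighbors.
\item The interior cells of $Q$ are the $\mH$'s of $\uR$ other than the first and the last. They form a path with more than one cell, which we call the \emph{interior path}.
\end{itemize}
Since a port has only one neighbor in $Q$, we have the following rule.
\begin{itemize}
\item[($*$)] If a port cell has normal $\vec n$, then both of its lateral neighbors are in $Q$, and each of them has an outside neighbor in direction $\vec n$.
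\end{itemize}

Our first fact says that two unwanted local patterns would repeat forever.

\begin{fact}\label{f:local}
No cell of $Q$ has two opposite outside neighbors, and no outside cell has two opposite neighbors in $Q$. The set $Q$ has no pinch. Its convex vertices correspond bijectively to the corners, and its concave vertices to the pivots. It has exactly one more component than it has holes.
\end{fact}

\begin{proof}[Proof of Fact~\ref{f:local}]
Suppose that $(0,0)\in Q$ and that $(0,\pm1)$ are outside. Then $(0,0)$ is a corner and $(0,\pm1)$ are ports. So $(1,0)\in Q$ and $(1,\pm1)$ are outside. The pattern has moved one step to the right, and by induction $Q$ is infinite.

Next suppose that $(0,0)$ is outside and that $(\pm1,0)\in Q$. Then $(0,0)$ is a pivot and $(\pm1,0)$ are side cells. So $(\pm1,1)\in Q$ and $(0,1)$ is outside. The pattern has moved one step up, and again $Q$ is infinite.

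At a pinch, four chain edges would form a cycle. The two bijections follow, and the last claim follows from \eqref{eq:euler} and (W1).
\end{proof}

A \emph{pair} is a maximal run of exactly two $\mH$'s. An $\uF$ has one pair, an $\uE$ has two, and every pair contains a port cell. A pair is \emph{flat} if its cells are lateral neighbors with the same normal. It is \emph{crossing} if their normals point directly away from each other.

\begin{fact}\label{f:pairs}
Every pair is flat or crossing.
\end{fact}

\begin{proof}[Proof of Fact~\ref{f:pairs}]
Let the pair contain the port cell $(0,0)$, with port $(0,1)$. If its other cell is $(\pm1,0)$, then the pair is flat by ($*$). Otherwise its other cell is $(0,-1)$. By ($*$) the cells $(\pm1,1)$ are outside and $(\pm1,0)\in Q$, so $(\pm1,-1)\in Q$ by Fact~\ref{f:local}. The outside neighbor of $(0,-1)$ is therefore $(0,-2)$.
\end{proof}

An $\uE$ is \emph{crossed} if it has a crossing pair. By applying an isometry, we can put any $\uE$ in \emph{standard position}: its pivot is $(0,0)$, its pivot cells are $a=(-1,0)$ and $a'=(0,-1)$, and if it is crossed, then the pair of $a'$ is crossing. The cell $z=(-1,-1)$ is in $Q$, and we call it the \emph{heel} of the $\uE$. If the pair of $a$ is flat, then its port cell is $(-1,1)$ and its port is $(0,1)$. If the pair of $a'$ is crossing, then its port cell is $(0,-2)$ and its port is $(0,-3)$.

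The next fact is the reason for making $\uR$ a single run.

\begin{fact}\label{f:heel}
\begin{itemize}
\item[(i)] A crossed $\uE$ has one flat pair, and its heel is an end of the interior path. At most two $\uE$'s are crossed.
\item[(ii)] The heel of any $\uE$ is interior, or is joined to an interior cell by a path whose inner cells form a flat pair.
\end{itemize}
\end{fact}

\begin{proof}[Proof of Fact~\ref{f:heel}]
Put the $\uE$ in standard position. Since $a$ is a side cell, $(-2,0)\in Q$.

(i) By ($*$) applied to $(0,-2)$, the cell $(-1,-2)$ is in $Q$ and $(-1,-3)$ is outside. Suppose that $(-2,-1)$ is outside. It is adjacent to $z$ and to $(-2,0)$, so it is a pivot and $z$ is a pivot cell. The pair of $z$ contains a port cell, and this can only be $(-1,-2)$. But $(-2,-2)$ is outside, because the pivot $(-2,-1)$ has only two neighbors in $Q$. So $(-1,-2)$ has two outside neighbors, a contradiction.

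Thus $z$ is interior, and its neighbors $a$, $a'$ and $(-1,-2)$ are not. It follows that $(-2,-1)$ is interior and that $z$ is an end of the interior path. If the pair of $a$ were also crossing, then by ($*$) the cell $(-2,-1)$ would have an outside neighbor. So that pair is flat. Finally, $(-2,0)$, $(0,-2)$ and $(-2,-2)$ are all in $Q$, so the pivot is the only outside cell diagonal to $z$. Hence no other $\uE$ has heel $z$, and at most two $\uE$'s are crossed.

(ii) Suppose that $z$ is not interior. By (i) both pairs are flat, and by symmetry we may assume that $(-2,-1)$ is outside. Then $(-2,-1)$ is a pivot and $(-2,0)$ is a side cell, so $(-3,0)$ and $(-2,1)$ are in $Q$. By ($*$) applied to $(-1,1)$, the cell $(-1,2)$ is in $Q$ and $(0,2)$ is outside.

We claim that $(-2,1)$ is interior. If $(-3,1)$ were outside, it would be a pivot and $(-3,0)$ would be a side cell. Then $(-3,-1)$ would be in $Q$, giving the pivot $(-2,-1)$ a third neighbor in $Q$. If $(-2,2)$ were outside, it would be a pivot, and its pivot cell $(-1,2)$ would have a second outside neighbor, $(0,2)$. This proves the claim, and $z,a,(-1,1),(-2,1)$ is the required path.
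\end{proof}

The two ends of the chain belong to $U_1=\uF$ and to $\uR$. So every port of a $\uC$ or an $\uE$ is linked to another port.

\begin{fact}\label{f:link}
Let an $\uE$ be in standard position. Its port $(0,1)$ is linked to a port of the cell $(-1,2)$ or of the cell $(2,1)$. In the second case the link goes to $(1,1)$ and the $\uE$ is crossed.
\end{fact}

\begin{proof}[Proof of Fact~\ref{f:link}]
The pair of $a$ is flat by Fact~\ref{f:heel}. By ($*$), the cell $(-1,2)$ is in $Q$ and $(0,2)$ is outside. The link goes to $(0,2)$, which is the first case, or to $(1,1)$. Suppose that it goes to $(1,1)$. The cell $(1,0)$ is outside, being a third neighbor of the pivot. The cell $(1,2)$ is outside by Fact~\ref{f:local} applied to $(0,2)$. So $(1,1)$ is a port of $(2,1)$. If the pair of $a'$ were flat, then by ($*$) the cell $(2,0)$ would be outside and $(2,-1)$ would be in $Q$. This contradicts Fact~\ref{f:local}, since $(2,1)\in Q$.
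\end{proof}

Call a corner \emph{held} if it is a lateral neighbor of the port cell of a flat pair of some $\uE$. Otherwise call it \emph{loose}. Let $k\le2$ be the number of crossed $\uE$'s. By Fact~\ref{f:link} and its mirror image, a corner that is linked to an uncrossed $\uE$ is held. Together with (W2), this shows the following.
\begin{itemize}
\item[($**$)] Every loose corner is linked to a crossed $\uE$, so there are at most $2k$ loose corners. If there are exactly $2k$, then both ports of each crossed $\uE$ are linked to loose corners. In that case, when a crossed $\uE$ is in standard position, its port $(0,1)$ is linked to the port $(1,1)$ of a loose corner at $(2,1)$.
\end{itemize}

\begin{fact}\label{f:disc}
The set $Q$ is connected and has no holes.
\end{fact}

\begin{proof}[Proof of Fact~\ref{f:disc}]
Suppose that a component $Q'$ has no interior cell. By Fact~\ref{f:heel}(ii) it has no concave vertex, so it is a rectangle. Its four corners are loose, because it contains no pivot cell. By ($**$) we have $k=2$, and every port of a crossed $\uE$ is linked to a corner of $Q'$.

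Put a crossed $\uE$ in standard position. Then $(2,1)\in Q'$. Consider the link at the port $(0,-3)$. By ($*$), the cells $(\pm1,-3)$ are outside, and they are adjacent to the cells $(\pm1,-2)$, which lie in the component of the $\uE$. So the link goes to $(0,-4)$. The cells $(\pm1,-4)$ are outside by Fact~\ref{f:local}, and therefore $(0,-5)\in Q'$. A rectangle that contains both $(2,1)$ and $(0,-5)$ has an interior cell, a contradiction.

Thus every component meets the interior path, and $Q$ is connected. By Fact~\ref{f:local} it has no holes.
\end{proof}

\begin{fact}\label{f:flat}
Every pair is flat.
\end{fact}

\begin{proof}[Proof of Fact~\ref{f:flat}]
We first show that each crossing pair $\rho$ gives rise to two loose corners. Choose coordinates so that $\rho=\{(0,0),(0,1)\}$. Let $I$ be the maximal interval of integers containing $0$ such that, for all $i\in I$, the cells $(i,0)$ and $(i,1)$ are in $Q$ and the cells $(i,-1)$ and $(i,2)$ are outside. We call $I\times\{0,1\}$ the \emph{corridor} of $\rho$.

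Let $j=\max I$. If exactly one of $(j+1,0)$ and $(j+1,1)$ were in $Q$, then the other would be a pivot adjacent to a corner, which is impossible. If neither is in $Q$, then $(j,0)$ and $(j,1)$ are corners, and we say that this end of the corridor is \emph{closed}. If both are in $Q$, then by maximality $(j,-1)$ or $(j,2)$ is a pivot whose heel is $(j+1,0)$ or $(j+1,1)$, and we say that the end is \emph{open}. The same applies to the left end.

The ends are not both closed, since $Q$ is connected and has interior cells. Suppose that both are open. By Fact~\ref{f:heel}(ii), the heels at both ends are joined to the interior path within $Q\setminus\rho$. So there is a simple path in $Q\setminus\rho$ from $(-1,0)$ to $(1,0)$. Together with $(0,0)$ it forms a cycle that crosses the segment from $(0,-1)$ to $(0,2)$ exactly once. This cycle encloses an outside cell, contradicting Fact~\ref{f:disc}.

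Hence exactly one end is closed, say the right end, and $j\ge1$. If the corner $(j,0)$ were held, then $(j-1,0)$ and $(j-2,0)$ would form a flat pair with pivot $(j-2,-1)$, and $(j-3,-1)$ would be in $Q$. A flat pair is disjoint from $\rho$, so we would have $j\ge3$. Then $j-3\in I$, a contradiction. Thus $(j,0)$ is loose, and by symmetry so is $(j,1)$.

The cells $(j-1,0)$ and $(j-1,1)$ each have three neighbors in $Q$, so they are not corners. Either corner of a closed end therefore determines the other one, and hence the corridor. The crossing pair of a crossed $\uE$ is next to its pivot, so it is the column at the open end of its corridor. It follows that different crossed $\uE$'s give disjoint sets of two loose corners. By ($**$), there are exactly $2k$ loose corners.

Now suppose that $k\ge1$, and put a crossed $\uE$ in standard position. By ($**$), its port $(0,1)$ is linked to the port $(1,1)$ of a loose corner $d=(2,1)$. Its corridor lies in rows $-1$ and $-2$ and runs to the right from column $0$. The corridor does not reach column $2$, since otherwise the outside cell $(2,0)$ would have the opposite neighbors $(2,-1)$ and $d$ in $Q$. So $d'=(1,-1)$ is a loose corner, and $(1,0)$ is one of its ports. This port cannot be linked to the pivot $(0,0)$, or to $(1,1)$, which already has its link. It is therefore linked to $(2,0)$, which must be a port of $d$.

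Thus our $\uE$, the unit of $d$ and the unit of $d'$ are consecutive in the protein. Since $d'$ is loose, the next unit is a crossed $\uE$. By ($**$), both of these $\uE$'s are flanked by $\uC$'s. We have found the six consecutive units $\uC\uE\uC\uC\uE\uC$, contradicting (W3).

So $k=0$. There are then no loose corners, and hence no crossing pairs.
\end{proof}

By Facts~\ref{f:local} and~\ref{f:disc}, the squares of $Q$ form a closed disc bounded by one simple polygon. We say that a unit \emph{owns} the boundary edges that its chain edges cross. By Fact~\ref{f:flat}, each $U_i$ owns a set of consecutive edges and crosses them in order. Within this set, the polygon has one convex vertex if $U_i=\uC$, one concave vertex if $U_i=\uE$, and no turn if $U_i=\uF$. Only two edges remain, and they are owned by $\uR$. By ($*$), the polygon is straight at both ends of each of these two edges, and at both ends of the first edge of $U_1$.

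Call a link a \emph{cap} if the boundary edges of its two ports are consecutive on the polygon. These edges are then collinear, because the ports are adjacent. If all links among $U_1,\dots,U_i$ are caps, then these units follow the polygon in one direction and their turns are prescribed. In that case $\psi$ agrees with $\varphi_K$ on $U_1\cdots U_i$, up to an isometry.

\begin{fact}\label{f:caps}
For every $i<m$, the link between $U_i$ and $U_{i+1}$ is a cap.
\end{fact}

\begin{proof}[Proof of Fact~\ref{f:caps}]
Let $i$ be the least counterexample. We may assume that $\psi$ and $\varphi_K$ agree on $U_1\cdots U_i$. Let the link go from the port $p$ of $U_i$ to the port $q$ of $U_{i+1}$, and let $e$ and $f$ be the boundary edges of these ports. Orient the polygon in the direction followed by $U_1,\dots,U_i$. Let $A$ be the set of edges strictly between $e$ and $f$, and let $B$ be the set of edges strictly between $f$ and $e$. Then $A$ is nonempty, and $B$ contains all edges of $U_1,\dots,U_i$ other than $e$.

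The part of the chain from the midpoint of $e$ through $p$ and $q$ to the midpoint of $f$ is an arc outside the disc. It separates $A$ from $B$ in the exterior of the disc. Each later link gives a similar arc that is disjoint from this one, and each of $U_{i+1},\dots,U_m$ owns consecutive edges. Therefore the edges of these units, other than $f$, lie either all in $A$ or all in $B$.

If they lie in $B$, then $A$ consists of one or two edges of $\uR$. The polygon is then straight from $e$ to $f$, so $p$ and $q$ are at distance two or three. This is impossible, as they are linked.

If they lie in $A$, then only edges of $\uR$ lie between $f$ and the first edge of $U_1$. The polygon is straight along this stretch, so $q$ is one of the three cells directly to the left of the first port of $U_1$. In $\varphi_K$, these three cells hold the last port of $U_m$ and the two ports of $\uR$. By (T2) and (T4), the cells below them are unoccupied in $\varphi_K$. So the only $\mP$'s adjacent to them in $\varphi_K$ are ports of $U_m$, ports of $\uR$, and the first port of $U_1$. But $p$ is adjacent to $q$, and $p$ is the position in $\varphi_K$ of the last port of $U_i$, where $i<m$. This is a contradiction.
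\end{proof}

By Fact~\ref{f:caps}, we may assume that $\psi$ and $\varphi_K$ agree on $U_1\cdots U_m$. These units own all but two edges of the boundary of $Q$, and the same edges form all but two edges of the boundary of $K$. The gap that they leave is a straight segment of length two, which can be closed by two edges in only one way. Hence $Q=K$, and the first and last $\mH$ of $\uR$ lie on the seam. The first port of $\uR$ is adjacent to the last port of $U_m$, so these two $\mH$'s and both ports of $\uR$ are placed as in $\varphi_K$.

The remaining $\mH$'s of $\uR$ form a Hamiltonian path of the interior of $K$. Its ends are the two cells above the seam, because these are the only interior neighbors of the seam. Adding the edge between them gives a Hamiltonian cycle, which is unique by Lemma~\ref{lem:ham}. Therefore $\psi=\varphi_K$.
\end{proof}

\section{Conclusion}

We have shown that two monomer types suffice to design a stable protein for every shape on the square lattice, with a constant scaling factor and a protein of linear length. The protein lists the turns of a tour around a thick tree and then fills that tree along its only Hamiltonian cycle. The same construction gives exponentially many stable proteins of every large length.

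We have not tried to minimize the scaling factor. The original conjecture of Gupta, Ma\v{n}uch and Stacho, which concerns much thinner structures, is not decided by our argument, since their proteins contain no long run. Our proof also uses planarity in Facts~\ref{f:local}, \ref{f:flat} and~\ref{f:caps}, so it does not extend directly to three dimensions.

\begin{question}
Is there a constant $c$ such that, for every finite connected set $X\subseteq\Z^3$, some HP protein is stable on the cubic lattice and has an optimal fold that traces $X$ at scale $c$?
\end{question}

\section{Technical Appendix}

\begin{figure}[ht]
\centering
\begin{minipage}{3in}
\begin{verbatim}
. . . . o o . . . o F # # F o . . .
. . . o C C o . . o F # # F o . . .
. . . o E E o . . o E # # E o . . .
. o o * E E * o o * E # # E * o o o
o C E E # # E E E E # # # # E E F F
o F # # # # # # # # # # # # # # # #
o F # # # # # # # # # # # # # # # #
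o C E E # # E E F F R R F F F F F F
. o o * E E * o o o o o o o o o o o
. . . o E E o . . . . . . . . . . .
. . . o C C o . . . . . . . . . . .
. . . . o o . . . . . . . . . . . .
\end{verbatim}
\end{minipage}
\caption{\small The intended fold near the left end of a beam, showing two teeth, the foot of a post, and the seam. Each $\mH$ on the boundary is labeled by its unit, and the two cells labeled \texttt{R} are the seam. Interior cells, which hold the rest of $\uR$, are marked \texttt{\#}. Ports are marked \texttt{o}, pivots are marked \texttt{*}, and dots are unoccupied cells. The protein starts below the first \texttt{F} to the right of the seam, goes counterclockwise around the trellis, enters it at the left cell of the seam, and leaves it at the right cell.}
\label{fig:trellis}
\end{figure}

\end{document}
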